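\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{UNIVERSAL NON-GAUSSIAN STATISTICS OF EIGENVECTORS\\
AT THE CLOSURE OF A GAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixed $N\times N$ Hermitian matrix $H_0$ is perturbed by a Gaussian
Hermitian matrix, just strongly enough to close a gap in the spectrum. The
levels near the closing point are known to obey the Pearcey statistics found
by Br\'ezin and Hikami. We extend this universality to the eigenvectors. For
any number $k$ of levels we obtain, in closed form, the limiting joint
distribution of the energies and of the $k\times k$ matrix $Q$ of suitably
scaled matrix elements of $H_0$ between the corresponding states. It does not
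depend on $H_0$, and it is not Gaussian: it contains the weight
$\exp(-\Tr Q^4/4)$. Integration over $Q$ gives back the Pearcey correlations.
The matrix elements of any bounded observable are a constant, plus a multiple
of this same $Q$ of order $N^{-1/4}$, plus an asymptotically independent part
of order $N^{-1/2}$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $H=H_0+V$, where $H_0$ is a fixed $N\times N$ Hermitian matrix and $V$ is
drawn from the Gaussian unitary ensemble (GUE). A gap in the spectrum narrows
as the strength of $V$ grows, and it closes at a critical strength. Br\'ezin
and Hikami \cite{BH1,BH2} found that the correlations of the levels near the
closing point are determinants of a kernel built from Pearcey integrals, and
that this kernel does not depend on $H_0$. The limit has since been proved for
two-valued sources \cite{TW,BK}, for general sources \cite{CP,NV}, and for
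non-Gaussian and correlated perturbations \cite{EKS,CEKS,EHR1}. These limit
laws concern the eigenvalues.

Because $H_0$ singles out a basis, the eigenvectors $v_j$ of $H$ have
statistics of their own \cite{ABB,TO,Benigni}. The eigenstate thermalization
hypothesis \cite{Deutsch,Srednicki} predicts that the matrix elements
$v_j^\dagger Bv_l$ of a bounded observable $B$ have Gaussian fluctuations of
order $N^{-1/2}$. This is a theorem for Wigner matrices \cite{CES}, and in the
bulk for Wigner matrices with a source whose density of states has no cusp
\cite{CEHK}. Recently Erd\H{o}s, Henheik and Riabov \cite{EHR2} showed that the
rate is different at a cusp, where an anomalous mode of fluctuation raises it
to $N^{-1/4}$. To our knowledge the distribution of that mode has not been
determined.

In this paper we determine it for Gaussian $V$, jointly with the energies and
for any number of levels. The simplest case is the following. Let $H_0$ have
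two opposite eigenvalues of equal multiplicity, let the strength of $V$ be
critical, and consider a level at the closing point. The weight of its
eigenvector in the positive eigenspace of $H_0$ is $\frac12(1+N^{-1/4}s)$, and
for large $N$ the variable $s$ has the density
\begin{equation}\label{p0}
p_0(s)=\frac{(s^2+\mu)\,e^{-s^4/4}}{2\sqrt2\,\Gamma(3/4)},\qquad
\mu=\frac{2\Gamma(3/4)}{\Gamma(1/4)} .
\end{equation}
This density has two maxima, so the Gaussian law fails at the closure of a gap.
The general formula is (\ref{rho}). We prove that it holds for every source
in which no single eigenvalue dominates $\Tr H_0^{-4}$ (Theorem 1), and we
deduce the limit law of an arbitrary observable (Theorem 2). The universality
of Ref.~\cite{BH1} is the marginal of Theorem 1 in which the eigenvectors are
integrated out.

We diagonalize $H$ only partially and treat the remaining block by a duality
for characteristic polynomials \cite{BH3,Des}. This strategy comes from work on
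non-Hermitian matrices \cite{Fyo,MO,DYYY}. Replacing the orthonormality
constraint by a Fourier integral is also borrowed from Refs.~\cite{MO,DYYY}.
What is needed in addition is a uniform control of these integrals at a
degenerate saddle point.

\section{LEVELS AND STATES IN AN EXTERNAL SOURCE}

For Hermitian matrices, $dM$ denotes the Euclidean volume of the norm
$\|M\|_2=(\Tr M^2)^{1/2}$, and $\|M\|$ is the operator norm. We give $V$ the
density $(2\pi)^{-N^2/2}e^{-\Tr V^2/2}$. Dividing $H$ by $\sqrt N$ restores the
normalization of Ref.~\cite{BH1}. We work in a basis in which $H_0$ is
diagonal, with entries $a_1,\dots,a_N$.

Choose any gap between two consecutive distinct $a_\gamma$. Across it,
$\sum_\gamma(a_\gamma-E)^{-3}$ increases from $-\infty$ to $+\infty$, and we
place the origin of the energies at the zero of this function. With
$p_m=\Tr H_0^{-m}$ we then have $p_3=0$. Define
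\begin{equation}
\ep=p_4^{1/4},\qquad \alpha_\gamma=\frac1{\ep a_\gamma},\qquad
\eta=\max_\gamma|\alpha_\gamma|,\qquad \tau_N=\frac{p_2-1}{\ep^2},
\end{equation}
so that
\begin{equation}\label{sums}
\sum_\gamma\alpha_\gamma^2=\ep^{-2}+\tau_N,\qquad
\sum_\gamma\alpha_\gamma^3=0,\qquad \sum_\gamma\alpha_\gamma^4=1 .
\end{equation}
The condition for the closure of the gap is $p_2=1$ \cite{BH1}, and the closure
takes place at the energy $-p_1$. Our only hypothesis is
\begin{equation}\label{hyp}
\eta\to0,\qquad \tau_N\to\tau\in\mathbb R\qquad(N\to\infty).
\end{equation}
Since $1\le\eta^2\sum\alpha_\gamma^2$, it implies $\ep=O(\eta)$. If all
$|a_\gamma|$ are of order $\sqrt N$, then $\ep$ and $\eta$ are of order
$N^{-1/4}$.

Let $\lambda_j$ be the eigenvalues of $H$, and $v_j$ the unit eigenvectors,
taken with independent uniform phases. The scaled energies and matrix elements
are defined by
\begin{equation}\label{scaling}
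\lambda_j=-p_1+\ep x_j,\qquad
v_j^\dagger H_0v_l=p_1\delta_{jl}+\ep^{-1}Q_{jl}.
\end{equation}
Thus $Q_{jj}$ measures the velocity of the level $j$ when $H_0$ is dilated.
For a function $f$ of $k$ energies and of a $k\times k$ Hermitian matrix we put
\begin{equation}
\R_k[f]=\E\sum_{j_1,\dots,j_k\ {\rm distinct}}
f\big(x_{j_1},\dots,x_{j_k};(Q_{j_aj_b})_{a,b=1}^k\big).
\end{equation}
We use the same symbol when $f$ depends in any other way on the $N\times k$
matrix $v=(v_{j_1},\dots,v_{j_k})$. From now on $\Lambda$, $X$ and $Q$ are
$k\times k$ matrices: the first two are diagonal and contain the chosen
$\lambda_j$ and $x_j$.

We need an exact expression for $\R_k$. In dimension $n$, Weyl's formula is
\begin{equation}\label{weyl}
dM=\omega_n\,\Delta(\lambda)^2\,d\lambda\,dU,\qquad
\omega_n=\frac{(2\pi)^{n(n-1)/2}}{\prod_{j=1}^nj!},
\end{equation}
where $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$ and $dU$ is the Haar
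probability measure. Apply it to $H$, and then apply it backwards to the
$N-k$ levels that were not chosen. This writes
$H=v\Lambda v^\dagger+v_\perp H'v_\perp^\dagger$, where the columns of
$v_\perp$ complete those of $v$ to an orthonormal basis. The Jacobian is
\[
\frac{N!}{(N-k)!}\,\frac{\omega_N}{\omega_{N-k}}\,
\Delta(\lambda)^2\prod_{j=1}^k\det(\lambda_j-H')^2 .
\]
With $S=v^\dagger H_0v$, the exponent of the Gaussian weight splits as
\[
\Tr(H-H_0)^2=\Tr(\Lambda-S)^2+2\Tr(v^\dagger H_0^2v-S^2)
+\Tr(H'-v_\perp^\dagger H_0v_\perp)^2 .
\]
Hence $H'$ is again a GUE matrix in a source, namely
$v_\perp^\dagger H_0v_\perp$, and
\begin{equation}\label{exact}
\R_k[f]=\frac{(2\pi)^{-k/2}}{\prod_{j=N-k}^{N-1}j!}
\int d\lambda\,\Delta(\lambda)^2\int dv\;f\;
e^{-\Tr v^\dagger H_0^2v+\frac12\Tr(S+\Lambda)^2}\,\Pi(\lambda,v).
\end{equation}
Here $dv$ is the uniform probability measure on $v^\dagger v=1$, and
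$\Pi=e^{-\Tr\Lambda^2}\,\E\prod_j\det(\lambda_j-H')^2$.

The duality of Refs.~\cite{BH3,Des} states that if $H'$ is a GUE matrix plus a
source with eigenvalues $a'_\gamma$, and $Z={\rm diag}(z_1,\dots,z_m)$, then
\[
\E\prod_{\beta=1}^m\det(z_\beta-H')=\E\prod_\gamma\det(Z+iT-a'_\gamma),
\]
where $T$ is an $m\times m$ GUE matrix with the same normalization. We take
$Z=\Lambda\oplus\Lambda$ and shift $T\to T+iZ$. The result is
\begin{equation}\label{dual}
\Pi=(2\pi)^{-2k^2}\int dT\;e^{-\frac12\Tr T^2-i\Tr(\Lambda\oplus\Lambda)T}
\prod_{\beta=1}^{2k}P(it_\beta),
\end{equation}
in which $t_1,\dots,t_{2k}$ are the eigenvalues of $T$. The polynomial $P$ is
the characteristic polynomial of the reduced source. By Jacobi's identity for
complementary minors,
\begin{equation}\label{P}
P(z)=\det(z-H_0)\,\det\big[v^\dagger(z-H_0)^{-1}v\big].
\end{equation}
Equations (\ref{exact})--(\ref{P}) hold for finite $N$.

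\section{CRITICAL BEHAVIOR OF THE STATES}

The form of the limit is easiest to see for $H_0=a\sqrt N\,J$, where $J$ has
$N/2$ eigenvalues $+1$ and $N/2$ eigenvalues $-1$. In this section we identify
the limit and describe it. The normalization and the estimates are supplied in
Sec.~IV, which includes this source as a special case.

Here $\ep=N^{-1/4}/a$, $\tau_N=\sqrt N(1-a^2)$ and $Q=N^{1/4}v^\dagger Jv$. The
term $v^\dagger H_0^2v$ is constant. Under $dv$, the matrix $u=v^\dagger Jv$ has
a density proportional to $\det(1-u^2)^{N/2-k}$ on $\|u\|<1$. The weight of $Q$
in (\ref{exact}), apart from $\Pi$, is therefore proportional to
\[
\det(1-N^{-1/2}Q^2)^{N/2-k}\,e^{\Tr(\frac12\sqrt Na^2Q^2+XQ)}
\longrightarrow e^{\Tr(XQ-\tau Q^2/2-Q^4/4)} .
\]
The large quadratic terms cancel at $a=1$, and this is why the limit is not
Gaussian. Next, (\ref{P}) becomes $P(z)=(z^2-Na^2)^{N/2-k}\det(z+S)$. After the
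rescaling $T\to T/\ep$ the same cancellation occurs in (\ref{dual}), and $\Pi$
becomes proportional to
\begin{equation}\label{I}
I(x;Q)=\int dT\;e^{\Tr(\tau T^2/2-T^4/4-i(X\oplus X)T)}
\prod_{\beta=1}^{2k}\det(Q+it_\beta).
\end{equation}

This integral can be expressed through the Pearcey function
\begin{equation}
\phi(x)=\int_{-\infty}^\infty\frac{dt}{2\pi}\,e^{-t^4/4+\tau t^2/2-itx}.
\end{equation}
Let $\chi=\det(Q-d/dx)\,\phi$, a linear combination of
$\phi,\phi',\dots,\phi^{(k)}$, and let
\begin{equation}\label{W}
W_k(x;Q)=(-1)^k\det\begin{pmatrix}
\chi(x_1)&\chi'(x_1)&\cdots&\chi^{(2k-1)}(x_1)\\
\chi'(x_1)&\chi''(x_1)&\cdots&\chi^{(2k)}(x_1)\\
\vdots&\vdots&&\vdots\\
\chi(x_k)&\chi'(x_k)&\cdots&\chi^{(2k-1)}(x_k)\\
\chi'(x_k)&\chi''(x_k)&\cdots&\chi^{(2k)}(x_k)
\end{pmatrix}.
\end{equation}
We show in Appendix C that $I=(2\pi)^{2k^2+k}\,W_k/\Delta(x)^4$. With the
constant found in Sec.~IV, the joint correlation function of the energies and
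the matrix elements is
\begin{equation}\label{rho}
\boxed{\;\rho_k(x;Q)=\frac{e^{-k\tau^2/2}}{(2\pi)^{k^2/2}}\;
\exp\Tr\Big(XQ-\frac\tau2Q^2-\frac14Q^4\Big)\;
\frac{W_k(x;Q)}{\Delta(x)^2}\;}
\end{equation}
The factor $W_k$ is a polynomial in the entries of $Q$. The weight is thus
quartic in every direction, for the off-diagonal elements as well as for the
diagonal ones.

For one level, with $s=Q_{11}$, formula (\ref{rho}) reads
\begin{equation}\label{rho1}
\rho_1(x;s)=\frac{e^{xs-\tau s^2/2-s^4/4-\tau^2/2}}{\sqrt{2\pi}}
\Big[(s\phi'-\phi'')^2-(s\phi-\phi')(s\phi''-\phi''')\Big].
\end{equation}
Put $m_n=\int t^ne^{\tau t^2/2-t^4/4}dt$. At $x=0$ the bracket equals
$m_2(m_2+m_0s^2)/4\pi^2$, so the distribution of $s$ at this energy is
\begin{equation}
p_\tau(s)\propto\big(s^2+\mu(\tau)\big)\,e^{-\tau s^2/2-s^4/4},\qquad
\mu(\tau)=m_2/m_0 .
\end{equation}
When $\tau\to-\infty$ the gap is open and $s/\sqrt{|\tau|}$ concentrates on
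$\pm1$: the state belongs to one band or to the other. When $\tau\to+\infty$
the bands have merged, and $\sqrt\tau\,s$ becomes a standard Gaussian. The
derivative of $\log p_\tau$ with respect to $s^2$ is decreasing, and it is
positive at $s=0$ exactly when $\tau\mu(\tau)<2$. The two maxima therefore
persist until some time after the gap has closed.

At $\tau=0$ we have $m_0=m_4=\Gamma(\frac14)/\sqrt2$ and
$m_2=m_6/3=\sqrt2\,\Gamma(\frac34)$. This gives (\ref{p0}), whose moments are
\begin{equation}
\E s^2=\tfrac12(\mu+\mu^{-1}),\qquad \E s^4=2 .
\end{equation}
A Gaussian of the same variance would have a fourth moment larger than $3$. As
a check on the constant in (\ref{rho}), the relation $m_0m_2=\pi\sqrt2$ gives
\[
\int\rho_1(0;s)\,ds=\frac{2m_0m_2^2}{4\pi^2\sqrt{2\pi}}
=\frac{\Gamma(3/4)}{\sqrt2\,\pi^{3/2}},
\]
which is the value at the origin of the kernel of Ref.~\cite{BH1}.

\section{UNIVERSALITY}

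We now prove (\ref{rho}) for a general source.

\medskip\noindent{\bf Theorem 1.} {\it Let $H_0$ be any sequence of sources
satisfying (\ref{hyp}). Let $k\ge1$, and let $f(x;Q)$ be continuous, with
compact support in $x$ and at most polynomial growth in $Q$. Then}
\begin{equation}
\lim_{N\to\infty}\R_k[f]=\int f(x;Q)\,\rho_k(x;Q)\,dx\,dQ .
\end{equation}

Below, $x$ stays in a compact set and $N$ is large. The constants $C$ may
depend on that set, on $k$, on $\sup|\tau_N|$ and on the order $p$ of a moment,
but not otherwise on the source.

The first step is to linearize the term $\Tr(S+\Lambda)^2$ in (\ref{exact}).
Take a $k\times k$ GUE matrix $G$, independent of $H$, and put
\begin{equation}\label{Y}
Y=\ep(S+\Lambda+G)=Q+\ep^2X+\ep G .
\end{equation}
We let $\R_k$ include the average over $G$, so that $f$ may depend on $Y$.
This replaces the factor $e^{\frac12\Tr(S+\Lambda)^2}$ by the measure
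\begin{equation}\label{HS}
(2\pi)^{-k^2/2}\,\ep^{-k^2}
\exp\Tr\Big(-\frac{Y^2}{2\ep^2}+\frac{Y(S+\Lambda)}{\ep}\Big)\,dY .
\end{equation}

The second step is to turn the integral over $v$ into a Gaussian one. A complex
$N\times k$ matrix has the polar form $w=vM^{1/2}$, with $M=w^\dagger w$, and
\begin{equation}\label{polar}
\pi^{-Nk}dw=\frac{(\det M)^{N-k}\,dM\,dv}
{(2\pi)^{k(k-1)/2}\prod_{j=N-k}^{N-1}j!}\,.
\end{equation}
The constant follows by integrating $e^{-\Tr M}$ with (\ref{weyl}). Thus
$dv/\prod j!$ in (\ref{exact}) may be replaced by
$(2\pi)^{k(k-1)/2}\pi^{-Nk}\delta(w^\dagger w-1)\,dw$. Let $w_\gamma$ be the
rows of $w$, and define
\begin{equation}
r(y)=\frac1{1-y+y^2/3},\qquad h(y)=\log r(y)-y-\frac{y^2}6 .
\end{equation}
For real $y$ we have $0<r(y)\le4$. On the constraint $w^\dagger w=1$,
\begin{equation}\label{complete}
-\Tr w^\dagger H_0^2w+\frac{\Tr YS}{\ep}
=\frac{\Tr Y^2}{3\ep^2}
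-\sum_\gamma a_\gamma^2\,w_\gamma\,r(\alpha_\gamma Y)^{-1}w_\gamma^\dagger .
\end{equation}
Any multiple of $Y^2$ could have been added and subtracted here. The
coefficient $\frac13$ is chosen because it makes $h$ negative on the whole real
line, away from $0$ (Appendix A).

The last term of (\ref{complete}) defines a Gaussian law $\E_Y$, under which
\begin{equation}\label{wg}
w_\gamma=a_\gamma^{-1}\,g_\gamma\,r(\alpha_\gamma Y)^{1/2}.
\end{equation}
The $g_\gamma$ are the rows of an $N\times k$ matrix $g$ of independent standard
complex Gaussians. Its normalization contributes the factor
$(\det H_0)^{-2k}\prod_\gamma\det r(\alpha_\gamma Y)$. For a continuous
function $\Phi(w)$ of polynomial growth we write
\begin{equation}
\langle\Phi\rangle_Y=\E_Y\big[\Phi\,\delta(\Omega)\big],\qquad
\Omega=\ep^{-2}(w^\dagger w-1).
\end{equation}
This is the value at $\Omega=0$ of the density of $\Omega$ weighted by $\Phi$.
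That density is continuous there, by (\ref{polar}).

The third step is to rescale $T\to T/\ep$ in (\ref{dual}). Define
\begin{align}
e_N(t)&=e^{\tau_Nt^2/2}\prod_\gamma(1-it\alpha_\gamma)\,
e^{it\alpha_\gamma-t^2\alpha_\gamma^2/2},\\
D(t)&=\ep^{-3}\,w^\dagger(H_0-it/\ep)^{-1}w .
\end{align}
Using (\ref{sums}) and (\ref{scaling}) we find
\begin{equation}
\Pi=\frac{\ep^{2k^2}(\det H_0)^{2k}}{(2\pi)^{2k^2}}
\int dT\,e^{-i\Tr(X\oplus X)T}\prod_{\beta=1}^{2k}e_N(t_\beta)\det D(t_\beta).
\end{equation}
We collect the factors. The powers of $\det H_0$ cancel. So do the powers of
$\ep$, which are $\ep^{k^2}$ from $\Delta(\lambda)^2d\lambda$, $\ep^{-k^2}$ from
(\ref{HS}), $\ep^{-2k^2}$ from the constraint and $\ep^{2k^2}$ from $\Pi$. There
remains the exact formula
\begin{multline}\label{master}
\R_k[f]=(2\pi)^{-k-2k^2}\int dx\,\Delta(x)^2\int dY\,
\exp\Tr\Big(XY+\frac{\tau_N}6Y^2+\sum_\gamma h(\alpha_\gamma Y)\Big)\\
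\times\int dT\,e^{-i\Tr(X\oplus X)T}\prod_{\beta=1}^{2k}e_N(t_\beta)\;
\Big\langle f\prod_{\beta=1}^{2k}\det D(t_\beta)\Big\rangle_Y .
\end{multline}

We pass to the limit with three facts, proved in Appendices A and B.

\smallskip\noindent(a) For real $y$ and $t$,
\[
\sum_\gamma h(\alpha_\gamma y)\to-\frac{y^4}{36},\qquad
e_N(t)\to e^{\tau t^2/2-t^4/4}.
\]
The exponential of the first line of (\ref{master}) is at most
$Ce^{-\Tr Y^2}$, and $|e_N(t)|\le Ce^{-t^2}$.

\smallskip\noindent(b) One has $\langle1\rangle_Y\le C(1+\|Y\|)^{2k^2}$ and, for
every $p\ge1$,
\[
\big\langle\|D(t)-Y-it\|^p\big\rangle_Y\le C\eta^p(1+\|Y\|+|t|)^C .
\]

\smallskip\noindent(c) For fixed $Y$,
\[
\langle1\rangle_Y\to(2\pi)^{-k^2/2}
\exp\Big[-\frac12\Tr\Big(\tau+\frac23Y^2\Big)^2\Big].
\]

Take first $f=f(x;Y)$, which comes out of the bracket. By (b) and H\"older's
inequality, replacing every $D(t_\beta)$ by $Y+it_\beta$ changes the bracket by
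at most $C\eta(1+\|Y\|+\|T\|)^C$. By (a), the whole integrand is bounded by a
polynomial times $e^{-\Tr Y^2-\Tr T^2}$. Dominated convergence applies. The
integral over $T$ tends to $I(x;Y)$, and the exponents coming from (a) and (c)
combine into
\begin{equation}
\frac\tau6Y^2-\frac1{36}Y^4-\frac12\Big(\tau+\frac23Y^2\Big)^2
=-\frac{\tau^2}2-\frac\tau2Y^2-\frac14Y^4 .
\end{equation}
Together with $I=(2\pi)^{2k^2+k}W_k/\Delta(x)^4$, this gives
$\R_k[f(x;Y)]\to\int f\rho_k$.

In particular, on compact sets of $x$, the mass of $\R_k$ and all the moments of
$Y$ remain bounded. By (\ref{Y}), all the moments of $Y-Q$ tend to zero. Since
$f$ is continuous and of polynomial growth,
\begin{equation}\label{YQ}
\R_k\big[\,|f(x;Q)-f(x;Y)|\,\big]\to0 .
\end{equation}
This proves Theorem 1.

Let us recover the level correlations. For the source of Sec.~III it is known
\cite{BH1,TW,BK,NV} that the $k$-point function of the $x_j$ converges, uniformly
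on compact sets, to $\det[K_\tau(x_i,x_j)]$, where
\[
K_\tau(x,y)=\frac1{(2\pi i)^2}\int_{i\mathbb R}d\zeta\int_{\mathcal C}d\xi\;
\frac{e^{-\zeta^4/4-\tau\zeta^2/2-y\zeta+\xi^4/4+\tau\xi^2/2+x\xi}}{\zeta-\xi}.
\]
The contour $\mathcal C$ consists of the rays from $\pm e^{i\pi/4}\infty$ to $0$
and from $0$ to $\pm e^{-i\pi/4}\infty$. Comparison with Theorem 1 yields the
identity
\begin{equation}\label{marginal}
\int\rho_k(x;Q)\,dQ=\det\big[K_\tau(x_i,x_j)\big]_{i,j=1}^k .
\end{equation}
For $f$ independent of $Q$, Theorem 1 is therefore the universality of the
Pearcey correlations. In Appendix D we deduce that the levels in any bounded
interval of $x$ converge in distribution, jointly with the full matrix $Q$
between them.

\section{GENERAL OBSERVABLES}

Let $B$ be a non-random Hermitian matrix, which may depend on $N$ and need not
commute with $H_0$. Write $\tilde B=H_0^{-1}BH_0^{-1}$ and decompose
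\begin{equation}
B=c_0+c_1H_0+B_\perp,\qquad
c_0=\frac{\Tr BH_0^{-4}}{p_4},\qquad c_1=\frac{\Tr BH_0^{-3}}{p_2}.
\end{equation}
Because $p_3=0$, we have $\Tr B_\perp H_0^{-3}=\Tr B_\perp H_0^{-4}=0$. Let
\[
\sigma^2=\|\tilde B_\perp\|_2^2=\|\tilde B\|_2^2-c_0^2p_4-c_1^2p_2 .
\]
By the definition of $Q$, the following identity is exact:
\begin{equation}\label{decomp}
v^\dagger Bv=\big[\Tr\tilde B-c_0(p_2-1)\big]+\frac{c_1}{\ep}\,Q+\sigma F,
\qquad F=\frac{v^\dagger B_\perp v-\Tr\tilde B_\perp}{\sigma}.
\end{equation}
If $\sigma=0$ the last term is absent. We compare $F$ with the Gaussian
quadratic form
\begin{equation}
F^0=\sigma^{-1}\big(g^\dagger\tilde B_\perp g-\Tr\tilde B_\perp\big).
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{hyp}). Let $B_1,\dots,B_n$
be any sequences of observables with $\sigma>0$, and let $F_b$, $F_b^0$ be the
corresponding matrices, the $F^0_b$ being built from the same $g$. For $x$ in a
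compact set, all the moments of the $F_b$ under $\R_k$ are bounded. For $f$ as
in Theorem 1 and fixed Hermitian $k\times k$ matrices $\Theta_b$,}
\begin{equation}\label{indep}
\R_k\Big[f\,e^{i\sum_b\Tr\Theta_bF_b}\Big]
-\E\,e^{i\sum_b\Tr\Theta_bF_b^0}\int f\rho_k\,dx\,dQ\longrightarrow0 .
\end{equation}
{\it If $\|\tilde B_\perp\|/\sigma\to0$, then $F^0$ tends to a $k\times k$ GUE
matrix.}
\medskip

Indeed, Appendix B gives
$\langle\|F_b\|^p\rangle_Y\le C(1+\|Y\|)^C$. Inserted in (\ref{master}), with (a)
and (b), this bounds the moments. To obtain (\ref{indep}), use (\ref{YQ}) to
replace $Q$ by $Y$ in $f$, and repeat the dominated convergence argument of
Sec.~IV with the phase inside the bracket. The only change is that (c) is
replaced by its refinement (\ref{local}). The last assertion is (\ref{perturb})
with ${\bf L}=0$.

Suppose now that all $|a_\gamma|$ are of order $\sqrt N$ and that $\|B\|\le1$.
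Then $c_1/\ep=O(N^{-1/4})$ and $\sigma=O(N^{-1/2})$. For the source of Sec.~III,
for example,
\[
c_1/\ep=N^{-1/4}\cdot N^{-1}\Tr BJ .
\]
The term in $Q$ is the anomalous mode of Ref.~\cite{EHR2}, and Theorems 1 and 2
give its distribution and the limits of all its moments. Any two observables for
which $c_1$ is of order $N^{-1/2}$ fluctuate in proportion to each other, with
the law (\ref{rho}). The usual Gaussian fluctuations of order $N^{-1/2}$ are
recovered when $\Tr BH_0^{-3}=0$ and $\sigma$ is of order $N^{-1/2}$. They are
then asymptotically independent of the energies and of $Q$.

\section{SUMMARY AND DISCUSSION}

We have shown that the universality at the closure of a gap extends from the
levels to the states. The Pearcey points carry a Hermitian matrix $Q$, whose
joint correlation functions with them are given by (\ref{rho}) for every source
satisfying (\ref{hyp}). This one matrix accounts for the anomalous fluctuations
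of all observables, and its distribution is not Gaussian. As a by-product,
(\ref{marginal}) represents the Pearcey determinants as integrals of a positive
density in which only the decaying function $\phi$ appears.

Our proofs use a complex Gaussian $V$. For the eigenvalues alone, and for the
size of the matrix elements, much wider ensembles have been treated
\cite{EKS,CEKS,EHR1,EHR2}. We expect (\ref{rho}) to hold for the complex
Hermitian ensembles among them, but we have not proved it. For real symmetric
matrices the Jacobian in Sec.~II contains $|\det(\lambda_j-H')|$, which is not a
polynomial, so the duality does not apply as it stands. We have also not treated
the chiral ensembles, in which the gap closes at a hard edge.

\appendix

\section{Bounds on the exponents}

Differentiation gives $h'(y)=-y^3r(y)/9$, and $h(0)=0$. Since
$r(y)\ge(1+|y|)^{-2}$, it follows that
\[
h(y)\le-\frac{y^4}{36(1+|y|)^2},\qquad h(y)=-\frac{y^4}{36}+O(|y|^5)
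\quad(y\to0).
\]
Similarly $\log(1+y)-y\le-y^2/[2(1+y)]$ for $y\ge0$, and we apply this with
$y=t^2\alpha_\gamma^2$. Using $\sum\alpha_\gamma^4=1$, we obtain
\begin{equation}
\sum_\gamma h(\alpha_\gamma y)\le-\frac{y^4}{36(1+\eta|y|)^2},\qquad
|e_N(t)|\le\exp\Big(\frac{\tau_Nt^2}2-\frac{t^4}{4(1+\eta^2t^2)}\Big).
\end{equation}
For any $L>0$, once $\eta$ is small enough, the two quartic fractions exceed
$Ly^2-C_L$ and $Lt^2-C_L$ respectively. This proves the bounds in (a). The limits
in (a) follow from the Taylor expansions of $h$ and of $\log(1-it\alpha_\gamma)$,
with (\ref{sums}) and $\sum|\alpha_\gamma|^5\le\eta$.

\section{The Gaussian average on the constraint}

We abbreviate $r_\gamma=r(\alpha_\gamma Y)$. By (\ref{wg}),
\[
\Omega=\sum_\gamma\alpha_\gamma^2\,r_\gamma^{1/2}g_\gamma^\dagger g_\gamma
r_\gamma^{1/2}-\ep^{-2}.
\]
Since $r$ is bounded, its Taylor estimates hold on the whole real line:
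\begin{equation}\label{taylor}
|r(y)-1|\le C|y|,\qquad |r(y)-1-y|\le Cy^2,\qquad
|r(y)-1-y-\tfrac23y^2|\le C|y|^3 .
\end{equation}

\subsection{A bound on the density}

Let $\mathcal I$ be a set of indices with
$\sum_{\gamma\in\mathcal I}\alpha_\gamma^4\ge\frac14$, and let
$\Omega_{\mathcal I}$ be the part of the sum in $\Omega$ with
$\gamma\in\mathcal I$. For Hermitian $\Xi$,
\[
\big|\E_Ye^{i\Tr\Xi\Omega_{\mathcal I}}\big|
=\prod_{\gamma\in\mathcal I}\det(1+M_\gamma^2)^{-1/2},\qquad
M_\gamma=\alpha_\gamma^2\,r_\gamma^{1/2}\,\Xi\,r_\gamma^{1/2}.
\]
Put $z=\|\Xi\|_2^2/(1+\|Y\|)^4$. As $r_\gamma\ge(1+\|Y\|)^{-2}$, we have
\[
\det(1+M_\gamma^2)\ge1+\|M_\gamma\|_2^2\ge1+\alpha_\gamma^4z
\ge(1+\eta^4z)^{\alpha_\gamma^4/\eta^4},
\]
the last step by concavity of the logarithm. The function $(1+z/8m)^m$ increases
with $m$. Hence, as soon as $1/(8\eta^4)\ge2k^2$,
\begin{equation}\label{char}
\big|\E_Ye^{i\Tr\Xi\Omega_{\mathcal I}}\big|
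\le(1+\eta^4z)^{-1/(8\eta^4)}\le\Big(1+\frac z{16k^2}\Big)^{-2k^2}.
\end{equation}
Integrating over the $k^2$ real components of $\Xi$ shows that
$\Omega_{\mathcal I}$ has a density bounded by $C(1+\|Y\|)^{2k^2}$. Taking all
the indices gives the first part of (b). More generally, if $\Phi\ge0$ does not
depend on the rows in $\mathcal I$, we may integrate over these rows first and
get
\begin{equation}\label{remove}
\langle\Phi\rangle_Y\le C(1+\|Y\|)^{2k^2}\,\E_Y\Phi .
\end{equation}

\subsection{Quadratic forms}

For any complex matrix $B$, the mean of $w^\dagger Bw$ under $\E_Y$ is
$\bar B=\sum_\gamma\tilde B_{\gamma\gamma}r_\gamma$. We claim that for $p\ge1$
\begin{equation}\label{qf}
\big\langle\|w^\dagger Bw-\bar B\|^p\big\rangle_Y
\le C(1+\|Y\|)^{2k^2}\,\|\tilde B\|_2^p ,
\end{equation}
where $\|\tilde B\|_2^2=\Tr\tilde B^\dagger\tilde B$. Since
$\alpha_\gamma^4\le\eta^4\le\frac18$, the indices can be divided into three sets,
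each carrying at least $\frac14$ of $\sum\alpha_\gamma^4$. This divides $B$ into
nine blocks. The form attached to one block does not involve the rows of at least
one of the three sets, so (\ref{remove}) applies to it. After centering, its
entries are quadratic polynomials in Gaussian variables with variance at most
$16\|\tilde B\|_2^2$. For such polynomials the $L^p$ norm is at most a constant,
depending only on $p$, times the $L^2$ norm \cite{Janson}. Minkowski's inequality
over the nine blocks proves (\ref{qf}).

For $D(t)$, the matrix $\tilde B$ is diagonal with entries
$\alpha_\gamma^3/(1-it\alpha_\gamma)$, so $\|\tilde B\|_2\le\eta$. By
(\ref{taylor}) and (\ref{sums}),
\[
\bar B=\sum_\gamma\Big[\alpha_\gamma^3+\alpha_\gamma^4(Y+it)
+O\big(|\alpha_\gamma|^5(\|Y\|+|t|)^2\big)\Big]
=Y+it+O\big(\eta(\|Y\|+|t|)^2\big).
\]
With (\ref{qf}) this proves the second part of (b).

For $B=B_\perp/\sigma$, the conditions defining $B_\perp$ read
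\begin{equation}\label{orth}
\|\tilde B\|_2=1,\qquad
\sum_\gamma\tilde B_{\gamma\gamma}\alpha_\gamma=
\sum_\gamma\tilde B_{\gamma\gamma}\alpha_\gamma^2=0 .
\end{equation}
The Cauchy--Schwarz inequality gives
$\sum|\tilde B_{\gamma\gamma}||\alpha_\gamma|^3\le\eta$, and so by (\ref{taylor})
\begin{equation}\label{meanF}
\bar B=\Tr\tilde B+O(\eta\|Y\|^3).
\end{equation}
Together with (\ref{qf}), this is the bound on
$\langle\|F\|^p\rangle_Y$ used in Sec.~V.

\subsection{The local limit}

Let $L=\sum_b\Tr\Theta_bF_b$, with $v$ replaced by $w$, and let
$L^0=\sum_b\Tr\Theta_bF_b^0$. We prove that for fixed $Y$
\begin{equation}\label{local}
\langle e^{iL}\rangle_Y-(2\pi)^{-k^2/2}\,
e^{-\frac12\Tr(\tau+\frac23Y^2)^2}\;\E e^{iL^0}\longrightarrow0 .
\end{equation}
The case $L=0$ is (c). We start from the inversion formula
\begin{equation}\label{inv}
\langle e^{iL}\rangle_Y=(2\pi)^{-k^2}\int d\Xi\;\E_Ye^{iL+i\Tr\Xi\Omega}.
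\end{equation}
Regard $g$ as a vector in $\mathbb C^{Nk}$. Up to constants, $L$ and
$\Tr\Xi\Omega$ are Hermitian forms in $g$, with matrices ${\bf L}$ and ${\bf M}$,
and $\|{\bf L}\|_2$ is bounded.

We first dominate the integrand of (\ref{inv}). Its modulus is
$\det(1+({\bf L}+{\bf M})^2)^{-1/2}$. By the Hoffman--Wielandt inequality
\cite{HW}, the eigenvalues of ${\bf M}$ and ${\bf L}+{\bf M}$ can be written as
$m_i$ and $m_i+d_i$, with $\sum d_i^2\le\|{\bf L}\|_2^2$. Since
$1+m^2\le(1+(m+d)^2)^2(1+d^2)^2$, the modulus is at most
\[
e^{\|{\bf L}\|_2^2/2}\det(1+{\bf M}^2)^{-1/4}
\le C\Big(1+\frac z{16k^2}\Big)^{-k^2},
\]
where we used (\ref{char}). This is integrable in $\Xi$, which also justifies
(\ref{inv}).

Now fix $\Xi$. By (\ref{taylor}), (\ref{sums}) and (\ref{meanF}),
\[
\E_Y\Omega=\tau_N+\tfrac23Y^2+O(\eta),\qquad \E_YL=O(\eta).
\]
Moreover $r_\gamma^{1/2}=1+O(\eta)$ uniformly in $\gamma$. Up to errors $O(\eta)$
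in mean square, the centered parts of $L$ and $\Omega$ may therefore be replaced
by $L^0$ and by
$\Omega^0=\sum_\gamma\alpha_\gamma^2(g_\gamma^\dagger g_\gamma-1)$. Let
${\bf L}_0$ and ${\bf M}_0$ be the matrices of the forms $L^0$ and
$\Tr\Xi\Omega^0$. By (\ref{sums}) and (\ref{orth}),
\begin{equation}\label{M0}
\Tr{\bf M}_0^2=\Tr\Xi^2,\qquad \|{\bf M}_0\|\le\eta^2\|\Xi\|,\qquad
\Tr{\bf L}_0{\bf M}_0=0 .
\end{equation}

For a Hermitian ${\bf K}$ we have
$\E e^{i(g^\dagger{\bf K}g-\Tr{\bf K})}=e^{\Tr\ell({\bf K})}$, where
$\ell(y)=-\log(1-iy)-iy$. Its derivative is $\ell'(y)=-y-iy^2/(1-iy)$.
Integrating $\Tr\ell'({\bf L}+u{\bf M}){\bf M}$ over $0\le u\le1$ gives, for any
Hermitian ${\bf L}$ and ${\bf M}$,
\begin{equation}\label{perturb}
\Tr\ell({\bf L}+{\bf M})=\Tr\ell({\bf L})-\Tr{\bf LM}-\tfrac12\Tr{\bf M}^2
+O\big(\|{\bf M}\|(\|{\bf L}\|_2+\|{\bf M}\|_2)^2\big).
\end{equation}
We apply this to ${\bf L}_0$ and ${\bf M}_0$ and use (\ref{M0}). The result is
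\[
\E_Ye^{iL+i\Tr\Xi\Omega}
=\E e^{iL^0}\;e^{i\Tr\Xi(\tau+\frac23Y^2)-\frac12\Tr\Xi^2}+o(1).
\]
Dominated convergence in (\ref{inv}) now gives (\ref{local}).

\section{Reduction to Pearcey integrals}

For $m\times m$ diagonal matrices $Z$ and $t$, the
Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} is
\[
\int dU\,e^{-i\Tr ZUtU^\dagger}=\prod_{j=1}^{m-1}j!\;
\frac{\det[e^{-iz_at_b}]}{\Delta(-iz)\,\Delta(t)} .
\]
Let $\psi$ be a rapidly decreasing function and
$\chi(z)=\int\psi(t)e^{-izt}dt/2\pi$. We use (\ref{weyl}), expand the remaining
factor $\Delta(t)=\det[t_a^{b-1}]$, and integrate over each $t_a$. A factor $t$
acts as $i\,d/dz$, and therefore
\begin{equation}
\int dT\,e^{-i\Tr ZT}\prod_{b=1}^m\psi(t_b)
=(-2\pi)^{m(m-1)/2}(2\pi)^m\,
\frac{\det[\chi^{(b-1)}(z_a)]_{a,b=1}^m}{\Delta(z)} .
\end{equation}
Take $m=2k$ and $\psi(t)=\det(Q+it)\,e^{\tau t^2/2-t^4/4}$, so that
$\chi=\det(Q-d/dz)\phi$. Let $z_{2j-1}$ and $z_{2j}$ both tend to $x_j$. The row
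$2j$ is then replaced by its derivative, and $\Delta(z)$ by $\Delta(x)^4$. The
sign is $(-1)^{k(2k-1)}=(-1)^k$. This gives
$I=(2\pi)^{2k^2+k}W_k/\Delta(x)^4$.

\section{The levels in an interval}

Let $\mathcal J$ be a bounded interval, $n$ the number of $x_j$ in it, and $f$ a
bounded continuous function of $k$ points and of the matrix $Q$ between them.
Define $f_m$ on $k+m$ levels as $f$, evaluated on the first $k$ of them, times
the indicator that all $k+m$ lie in $\mathcal J$. Inclusion--exclusion gives
\begin{equation}\label{ie}
\E\Big[{\bf 1}_{n=k}\sum_{\text{orderings of the $k$ levels}}f\Big]
=\sum_{m\ge0}\frac{(-1)^m}{m!}\,\R_{k+m}[f_m].
\end{equation}
Each term converges by Theorem 1. The indicators cause no difficulty, because the
limit measures have densities.

By the Bonferroni inequalities, omitting the terms with $m\ge M$ produces an
error at most $\sup|f|\;\R_{k+M}[{\bf 1}_{\mathcal J^{k+M}}]/M!$. By
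(\ref{marginal}) and Hadamard's inequality, the limit of this bound as
$N\to\infty$ is at most
\[
\sup|f|\;\frac{C^{k+M}(k+M)^{(k+M)/2}}{M!},
\]
with $C$ independent of $M$, and this tends to zero as $M\to\infty$. Hence
(\ref{ie}) converges to the same series with $\int f_m\rho_{k+m}$ in place of
$\R_{k+m}[f_m]$. No probability is lost, since $\E n$ and the moments of $Q$ are
bounded. The number of levels in $\mathcal J$, their positions and their matrix
$Q$ therefore converge jointly in distribution, to a limit that depends only on
$\tau$. The case $k=0$ is the level spacing function of Ref.~\cite{BH1}.

\begin{thebibliography}{99}
\bibitem{BH1} E. Br\'ezin and S. Hikami, Phys. Rev. E {\bf 57}, 4140 (1998),
cond-mat/9804023.
\bibitem{BH2} E. Br\'ezin and S. Hikami, Phys. Rev. E {\bf 58}, 7176 (1998),
cond-mat/9804024.
\bibitem{TW} C. A. Tracy and H. Widom, Commun. Math. Phys. {\bf 263}, 381 (2006).
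\bibitem{BK} P. M. Bleher and A. B. J. Kuijlaars, Commun. Math. Phys. {\bf 270},
481 (2007).
\bibitem{CP} M. Capitaine and S. P\'ech\'e, Probab. Theory Relat. Fields
{\bf 165}, 117 (2016).
\bibitem{NV} T. Neuschel and M. Venker, {\it Boundary asymptotics of
non-intersecting Brownian motions: Pearcey, Airy and a transition},
arXiv:2212.03816.
\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Commun. Math. Phys.
{\bf 378}, 1203 (2020).
\bibitem{CEKS} G. Cipolloni, L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Pure
Appl. Anal. {\bf 1}, 615 (2019).
\bibitem{EHR1} L. Erd\H{o}s, J. Henheik and V. Riabov, {\it Cusp universality for
correlated random matrices}, arXiv:2410.06813.
\bibitem{ABB} R. Allez, J. Bun and J.-P. Bouchaud, {\it The eigenvectors of
Gaussian matrices with an external source}, arXiv:1412.7108.
\bibitem{TO} K. Truong and A. Ossipov, {\it Statistics of eigenvectors in the
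deformed Gaussian unitary ensemble of random matrices}, arXiv:1511.09345.
\bibitem{Benigni} L. Benigni, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 56},
2822 (2020).
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. A {\bf 43}, 2046 (1991).
\bibitem{Srednicki} M. Srednicki, Phys. Rev. E {\bf 50}, 888 (1994).
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, {\it Eigenstate
thermalization hypothesis for Wigner matrices}, arXiv:2012.13215; {\it Normal
fluctuation in quantum ergodicity for Wigner matrices}, arXiv:2103.06730.
\bibitem{CEHK} G. Cipolloni, L. Erd\H{o}s, J. Henheik and O. Kolupaiev,
{\it Gaussian fluctuations in the equipartition principle for Wigner matrices},
arXiv:2301.05181.
\bibitem{EHR2} L. Erd\H{o}s, J. Henheik and V. Riabov, {\it Anomalous rate of
eigenstate thermalisation at singularities of the density of states},
arXiv:2607.03546.
\bibitem{BH3} E. Br\'ezin and S. Hikami, Commun. Math. Phys. {\bf 283}, 507
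(2008).
\bibitem{Des} P. Desrosiers, Nucl. Phys. B {\bf 817}, 224 (2009).
\bibitem{Fyo} Y. V. Fyodorov, {\it On statistics of bi-orthogonal eigenvectors in
real and complex Ginibre ensembles}, arXiv:1710.04699; {\it Kac--Rice inspired
approach to non-Hermitian random matrices}, arXiv:2506.21058.
\bibitem{MO} A. Maltsev and M. Osman, {\it Bulk universality for complex
non-Hermitian matrices with independent and identically distributed entries},
arXiv:2310.11429.
\bibitem{DYYY} S. Dubova, K. Yang, H.-T. Yau and J. Yin, {\it Gaussian statistics
for left and right eigenvectors of complex non-Hermitian matrices},
arXiv:2403.19644.
\bibitem{Janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University
Press, 1997), Chap.~5.
\bibitem{HW} A. J. Hoffman and H. W. Wielandt, Duke Math. J. {\bf 20}, 37 (1953).
\bibitem{HC} Harish-Chandra, Amer. J. Math. {\bf 79}, 87 (1957).
\bibitem{IZ} C. Itzykson and J.-B. Zuber, J. Math. Phys. {\bf 21}, 411 (1980).
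\end{thebibliography}

\end{document}
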